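\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Sharp conditions for semilinear fractional wave equations]{Sharp conditions for existence and uniqueness of solutions of semilinear fractional wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded $\mathcal C^2$ domain and let $1<\alpha<2$. We study the Dirichlet problem for $\partial_t^\alpha u+\mathcal Au=f_b(u)$, where $\mathcal A$ is elliptic, $f_b(0)=0$ and $|f_b'(u)|\leq C|u|^{b-1}$. Kian and Yamamoto solved it locally in time for $b$ in a bounded interval and one Sobolev space of data for each $b$. For every $b>1$ we determine all the Sobolev spaces, of positive or negative order, in which the problem is locally solvable for all such $f_b$, endpoints included. In any other space, generic data have no local solution when $f_b(u)=|u|^b$. We also determine all the classes $L^p(0,T;L^q(\Omega))$, $b\leq p<\infty$, $b\leq q\leq\infty$, in which solutions are unique. In particular, the upper bound on $b$ of Kian and Yamamoto is not needed for existence, but it is the exact threshold for uniqueness in their class of weak solutions.
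\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}

Throughout the paper $\Omega\subset\R^d$, $d=2,3$, is a bounded domain of class $\mathcal C^2$ and
\[
\mathcal Au=-\sum_{i,j=1}^d\partial_{x_i}\big(a_{ij}(x)\partial_{x_j}u\big)+V(x)u .
\]
The matrix $(a_{ij})$ is symmetric, uniformly positive definite and of class $\mathcal C^1(\overline\Omega)$, and $0\leq V\in L^\kappa(\Omega)$ with $\kappa>d$. Given $1<\alpha<2$ and $Q=(0,T)\times\Omega$, we study the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
\partial_t^\alpha u+\mathcal Au&=f_b(u)&&\text{in }Q,\\
u&=0&&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0,\quad\partial_tu(0)&=u_1&&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
Here $\partial_t^\alpha$ is the Caputo derivative, $b>1$ and
\begin{equation}\label{f}
f_b\in\mathcal C^1(\R),\qquad f_b(0)=0,\qquad |f_b'(u)|\leq C|u|^{b-1}.
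\end{equation}
We ask how much Sobolev regularity of $(u_0,u_1)$ is needed for a local solution to exist, and how much integrability of the solution is needed for it to be unique.

\subsection{Physical motivations and known results}

The linear part of \eqref{eq} interpolates between the heat and wave equations. It models super-diffusion and wave propagation in viscoelastic media; see \cite{P}, and \cite{SY} for the linear theory. Kian and Yamamoto \cite[Theorem 1.5]{KY} constructed local solutions of \eqref{eq} when
\begin{equation}\label{KYb}
\frac{d\alpha}{d\alpha+4(1-\alpha)}<b<\frac{d\alpha+4}{d\alpha+4(1-\alpha)}
\end{equation}
and, with $A$ the Dirichlet realization of $\mathcal A$,
\begin{equation}\label{KYdata}
u_0\in D(A^\gamma),\quad u_1\in D(A^s),\qquad \gamma=\frac{d(b-1)}{4b},\quad s=\max\Big(0,\gamma-\frac1\alpha\Big).
\end{equation}
Their weak solutions are defined in the class $X_T=\mathcal C([0,T];L^2(\Omega))\cap L^b(0,T;L^{2b}(\Omega))$.

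Further sufficient conditions have been found since. Alvarez, Gal, Keyantuo and Warma \cite{AGKW1,AGKW2} built energy solutions for general selfadjoint operators, with $u_1\in L^2$ and $u_0$ at least in $D(A^{1/2})$. For the Laplacian, de Andrade and Santos \cite{AS} treated data in $L^q(\Omega)$ with $q>d(b-1)/2$. The work closest to our existence result is that of Costa, Cuevas and de Andrade \cite{CCA}. They reach $q=d(b-1)/2>1$, allow $u_1$ to have $2/\alpha$ fewer derivatives than $u_0$, and obtain global solutions for small data. In $\R^d$, small self-similar solutions appear in \cite{AF,AV}, and the critical exponents for global existence were studied in \cite{DEP}. To our knowledge, neither the exact range of solvability nor an example of non-uniqueness was known for \eqref{eq}--\eqref{f}.

Much more is known for the heat equation. We refer to \cite{W,BP,BC} for solvability with singular data and to \cite{HW,GHLL,To} for non-uniqueness. For the time-fractional heat equation, see \cite{HK,OZ} on solvability and \cite{SS} on self-similar solutions.

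\subsection{Main results}

The operator $A$ has domain $H^2(\Omega)\cap H^1_0(\Omega)$, eigenvalues $0<\lambda_1<\lambda_2\leq\dots$ and orthonormal eigenfunctions $\phi_n$. For $\nu\in\R$ the space $D(A^\nu)$ is normed by $(\sum_n\lambda_n^{2\nu}|\langle h,\phi_n\rangle|^2)^{1/2}$. Since $d\leq3$, we have $D(A)\subset L^\infty(\Omega)$ and $L^1(\Omega)\subset D(A^{-1})$. With the Mittag-Leffler functions $E_{\alpha,\beta}(z)=\sum_{n\geq0}z^n/\Gamma(\alpha n+\beta)$, put
\[
S_1(t)=E_{\alpha,1}(-t^\alpha A),\quad S_2(t)=tE_{\alpha,2}(-t^\alpha A),\quad S_3(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A)
\]
and $\cH F(t)=\int_0^tS_3(t-\tau)F(\tau)\,d\tau$. As in \cite{KY}, the initial and boundary conditions are imposed through Duhamel's formula. We assume only the integrability which ensures that $f_b(u)\in L^1(Q)$.

\begin{defn}\label{weak}
Let $u_0,u_1\in\bigcup_{\nu\in\R}D(A^\nu)$ and $0<T<\infty$. A weak solution of \eqref{eq} on $(0,T)$ is a function $u\in L^b(Q)$ such that
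\begin{equation}\label{duh}
u(t)=S_1(t)u_0+S_2(t)u_1+\cH f_b(u)(t)
\end{equation}
for a.e. $t$, after pairing with each $\phi_n$. It is called global if it is a weak solution on every bounded interval $(0,T)$.
\end{defn}

The weak solutions of \cite{KY} are those of Definition \ref{weak} which lie in $X_T$. Our results involve the exponent
\[
b_*=\frac{d\alpha+2}{d\alpha+2(1-\alpha)} .
\]

\begin{defn}
A pair $(\gamma_0,\gamma_1)\in\R^2$ is admissible if the two following conditions hold for $j=0,1$. First,
\begin{equation}\label{C1}
\gamma_j\geq\frac d4-\frac1{b-1}-\frac j\alpha,
\end{equation}
with strict inequality if $b=b_*$. Second,
\begin{equation}\label{C2}
\gamma_j\geq\gamma_j^*:=\frac d2\Big(\frac12-\frac1b\Big)_+-\min\Big(1,\frac{j+1/b}{\alpha}\Big),
\end{equation}
with strict inequality if $j+\frac1b=\alpha$, and also if $j+\frac1b<\alpha$ and $b<2$.
\end{defn}

In our first result, $Y_T$ is either $L^b(Q)$ or the space of $u\in\mathcal C((0,T];L^q(\Omega))$ such that $t^\theta\norm{u(t)}_{L^q(\Omega)}\to0$ as $t\to0$. The choice, and the exponents $q$ and $\theta$, are given in Section \ref{S3}.

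\begin{thm}\label{t1}
Let $b>1$, $\gamma_0,\gamma_1\in\R$, $\HH=D(A^{\gamma_0})\times D(A^{\gamma_1})$ and $r=\min(\gamma_0,\gamma_1+\frac1\alpha)$.

1) Assume that $(\gamma_0,\gamma_1)$ is admissible and that $f_b$ satisfies \eqref{f}. For each point of $\HH$ there are a neighborhood and a time $T>0$ such that, for all data in this neighborhood, problem \eqref{eq} has a unique weak solution in $Y_T$. The solution map is Lipschitz with values in $Y_T$ and, if $r<1$, with values in $\mathcal C([0,T];D(A^r))$. For small data the solution is global.

2) Assume that $(\gamma_0,\gamma_1)$ is not admissible and let $f_b(u)=|u|^b$. The data for which \eqref{eq} has a weak solution on some interval $(0,T)$ form a meager subset of $\HH$.
\end{thm}

Condition \eqref{C1} comes from scaling. Condition \eqref{C2} comes from the integrability of the free solution, and it can be the stronger one. For instance, if $d=b=2$, the admissible pairs are given by $\gamma_0\geq-\frac1{2\alpha}$ and $\gamma_1\geq-\min(1,\frac3{2\alpha})$, where the last inequality must be strict exactly when $\alpha=\frac32$.

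Our second result concerns uniqueness.

\begin{thm}\label{t2}
Let $b>1$, $b\leq p<\infty$ and $b\leq q\leq\infty$, and consider the condition
\begin{equation}\label{U}
\frac2{\alpha p}+\frac dq\leq\frac2{b-1},\qquad (b,p,q)\neq(b_*,b_*,b_*).
\end{equation}

1) If \eqref{U} holds and $f_b$ satisfies \eqref{f}, then two weak solutions in $L^p(0,T;L^q(\Omega))$ with the same data coincide.

2) If \eqref{U} fails and $f_b(u)=|u|^b$, then there are $T>0$, $u_0\in L^2(\Omega)$ and two distinct weak solutions in $L^p(0,T;L^q(\Omega))$ with data $(u_0,0)$. One can take $u_0=0$ if $d=2$ or $b<5$. When $b\neq b_*$, the same is true for $f_b(u)=|u|^{b-1}u$.
\end{thm}

Taking $p=q=b$, we see that uniqueness holds among all weak solutions, for all $f_b$, if and only if $b<b_*$. In the setting of \cite{KY} we obtain the following.

\begin{cor}\label{c1}
For every $b>1$, every $p<\infty$ and all data as in \eqref{KYdata}, problem \eqref{eq} has a local weak solution in $\mathcal C([0,T];D(A^\gamma))\cap L^p(0,T;L^{2b}(\Omega))$, which is global for small data. Weak solutions are unique in $X_T$, for all $f_b$ and all data in $L^2(\Omega)^2$, if and only if
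\[
b\leq\frac{d\alpha+4}{d\alpha+4(1-\alpha)} .
\]
\end{cor}

Part 1) of Theorem \ref{t1} uses the weighted norms of Fujita and Kato \cite{FK} and Weissler \cite{W}. For the Laplacian on a smooth domain and $b\geq1+\frac4d$, the existence statement also follows from \cite{CCA} by Sobolev embedding. Our main contribution is the exact range together with the two negative statements, which hold for every $\Omega$ and every $\mathcal A$. The conditions are sharp for the class \eqref{f}. We do not claim that they are necessary for each of its members, such as $-|u|^{b-1}u$.

The proof of non-existence combines the test function method \cite{BP,MP} with Baire's theorem and needs no sign condition. For non-uniqueness we use two known mechanisms. One is a self-similar solution with zero data, as in Haraux and Weissler \cite{HW}. The other is an unstable self-similar solution, as proposed by Jia and \v Sver\'ak \cite{JS} and carried out for the heat equation in \cite{GHLL}. Here the equation for the profile is nonlocal, so shooting methods are not available. We prove instead a universal bound for profiles and deduce, by degree theory, that one of the two mechanisms must occur.

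\subsection{Outline}

Section \ref{S2} contains the linear estimates. The two parts of Theorem \ref{t1} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} constructs self-similar solutions in $\R^d$, and Section \ref{S6} proves Theorem \ref{t2} and Corollary \ref{c1}.

\section{The linear equation}\label{S2}

In this section we prove smoothing estimates, an integral identity and a comparison with the whole space. We write $\norm{\cdot}_q$ for the $L^q$ norm in $x$, $\norm{\cdot}_{m\to q}$ for the operator norm from $L^m$ to $L^q$, and $B_R=\{|x|<R\}$. We set
\begin{gather*}
N=d+\frac2\alpha,\qquad\sigma=\frac2{b-1},\qquad b'=\frac b{b-1},\qquad\gamma_c=\frac d4-\frac1{b-1},\\
k(m,q)=\frac d2\Big(\frac1m-\frac1q\Big),\qquad\mu_q=k(2,q),\qquad\theta_q=\frac\alpha2\Big(\sigma-\frac dq\Big)=\alpha(\mu_q-\gamma_c).
\end{gather*}
Then $b\sigma=\sigma+2=2b'$, $b_*=\frac N{N-2}$, and
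\begin{equation}\label{sign}
b-b_*,\quad N-2b'\quad\text{and}\quad\tfrac1b-\theta_b\quad\text{have the same sign.}
\end{equation}
The Sobolev theorem gives $D(A^{\mu_q})\subset L^q(\Omega)$ for $2\leq q<\infty$. The function $\rho(t,x)=|t|^{\alpha/2}+|x|$ satisfies the triangle inequality, and $\{\rho\leq R\}$ has measure $CR^N$. We fix a radially nonincreasing $\chi\in\mathcal C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$.

After an affine change of variables, we may assume that $0\in\Omega$ and $a_{ij}(0)=\delta_{ij}$. We denote by $S_j^0$ and $\cH^0$ the operators obtained by replacing $A$ with $-\Delta$ on $\R^d$. Functions on $\Omega$ are extended by zero, and $S_j(t)$ acts on functions on $\R^d$ by restriction.

We use two classical facts. Fix $0<\omega<\pi(1-\frac\alpha2)$. By \cite[Theorems 1.4 and 1.6]{P},
\begin{equation}\label{ML}
|E_{\alpha,\beta}(-\zeta)|\leq\frac C{1+|\zeta|},\qquad|E_{\alpha,\alpha}(-\zeta)|\leq\frac C{(1+|\zeta|)^2},\qquad|\arg\zeta|\leq\omega .
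\end{equation}
Since $V\geq0$, the heat kernel of $A$ satisfies
\begin{equation}\label{heat}
|e^{-zA}(x,y)|\leq C|z|^{-d/2}e^{-c|x-y|^2/|z|},\qquad|\arg z|\leq\tfrac12(\pi-\omega);
\end{equation}
see \cite[Corollary 3.2.8 and Theorem 3.4.8]{D} and \cite[Chapters 6 and 7]{O}.

\begin{lem}\label{l1}
Let $1\leq m\leq q\leq\infty$, $k=k(m,q)$ and $t>0$. Then
\begin{equation}\label{LpLq}
\norm{S_1(t)}_{m\to q}\leq Ct^{-\alpha k}\ \text{ if }k<1,\qquad\norm{S_3(t)}_{m\to q}\leq Ct^{\alpha-1-\alpha k}.
\end{equation}
The kernel of $S_1(t)$ is bounded by $C|x-y|^{-d}$, and the kernel $G$ of $S_3(t)$ satisfies
\begin{equation}\label{G}
|G(t,x,y)|\leq Ct^{\alpha-1}\rho(t,x-y)^{-d}\leq C\rho(t,x-y)^{2-N}.
\end{equation}
The same bounds hold for $S_1^0$ and $S_3^0$. On $\Omega$ we also have
\begin{equation}\label{large}
\norm{S_3(t)}_{1\to\infty}\leq Ct^{-1-\alpha}
\end{equation}
and, if $m\leq2$, $0<\eta<1$ and $\nu+k(m,2)\leq\eta$,
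\begin{equation}\label{Sob}
\norm{S_3(t)h}_{D(A^\nu)}\leq Ct^{\alpha-1-\alpha\eta}\norm h_m .
\end{equation}
\end{lem}

\begin{proof}
Let $|\arg\zeta|\geq\omega$. Then $(A-\zeta)^{-1}=\int e^{\zeta z}e^{-zA}dz$ along one of the rays $\arg z=\pm\frac12(\pi-\omega)$, on which $\re(\zeta z)\leq-c|\zeta z|$. By \eqref{heat}, we have $\norm{(A-\zeta)^{-1}}_{m\to q}\leq C|\zeta|^{k-1}$ if $k<1$, and the kernel of this resolvent is bounded by $C|\zeta|^{-1}|x-y|^{-d}$. Next,
\begin{equation}\label{dunford}
E_{\alpha,\beta}(-t^\alpha A)=\frac{(1+t^\alpha A)^{-1}}{\Gamma(\beta)}+\frac1{2\pi i}\int_{|\arg\zeta|=\omega}e_\beta(\zeta)(\zeta-t^\alpha A)^{-1}d\zeta,
\end{equation}
where $e_\beta(\zeta)=E_{\alpha,\beta}(-\zeta)-\frac1{\Gamma(\beta)(1+\zeta)}=O(\min(|\zeta|,|\zeta|^{-1}))$. This gives \eqref{LpLq} for $k<1$, as well as the bound $C|x-y|^{-d}$ for the kernel of \eqref{dunford}.

By \eqref{ML}, the operators $t^{1-\alpha}(1+t^\alpha A)^2S_3(t)$ are uniformly bounded on $L^2$. Since $k(1,2)=k(2,\infty)<1$, we may compose with $(1+t^\alpha A)^{-1}$ on both sides. We obtain the estimate of $S_3$ for $(m,q)=(1,\infty)$, hence \eqref{G} and, by interpolation, the rest of \eqref{LpLq}. These arguments apply equally to $-\Delta$ on $\R^d$.

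Using $A^{-1}$ in place of $(1+t^\alpha A)^{-1}$ gives \eqref{large}. Finally, \eqref{heat} implies $\norm{\one_{[\lambda,2\lambda)}(A)h}_2\leq C\lambda^{k(m,2)}\norm h_m$. So the left side of \eqref{Sob} is at most $Ct^{\alpha-1}\norm h_m\sum_\lambda\lambda^\eta(1+t^\alpha\lambda)^{-1}$, where $\lambda=2^n\lambda_1$, $n\geq0$. This sum is $O(t^{-\alpha\eta})$.
\end{proof}

We will mostly use \eqref{LpLq} in the form
\begin{equation}\label{main}
\norm{S_3(t)}_{m\to\tilde q}+\norm{S_3^0(t)}_{m\to\tilde q}\leq Ct^{(b-1)\theta_q-1}\qquad\text{if }\ \frac1m=\frac1{\tilde q}+\frac{b-1}q\leq1 .
\end{equation}

For $\psi\in\mathcal C^2([0,\infty))$ vanishing on $[T,\infty)$, define
\[
\psi^*(t)=\frac1{\Gamma(2-\alpha)}\int_t^\infty(\tau-t)^{1-\alpha}\psi''(\tau)\,d\tau,\qquad c_j(\psi)=\int_0^\infty t^j\psi^*(t)\,dt\quad(j=0,1).
\]
Replacing $\psi$ by $\psi(\cdot/\tau)$ replaces $\psi^*$ by $\tau^{-\alpha}\psi^*(\cdot/\tau)$ and multiplies $c_j$ by $\tau^{j+1-\alpha}$. For $\psi=(1-t)_+^l$, $l\geq3$, we have
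\begin{equation}\label{psi}
\psi^*=\frac{\Gamma(l+1)}{\Gamma(l+1-\alpha)}(1-t)_+^{l-\alpha},\qquad c_j(\psi)=\frac{\Gamma(l+1)}{\Gamma(l+2+j-\alpha)}>0 .
\end{equation}
The ratio $c_0/c_1$ depends on $l$. Hence there are $\psi^{(0)},\psi^{(1)}$ vanishing on $[1,\infty)$ with $c_i(\psi^{(j)})=\delta_{ij}$. From now on $l$ is a fixed integer with $l\geq2b'$, so that $l-2\geq l/b$.

\begin{lem}\label{l2}
Let $u=S_1u_0+S_2u_1+\cH F$ with $u,F\in L^1(Q)$. Then $A^{-1}u_0,A^{-1}u_1\in L^1(\Omega)$. If moreover $u_0,u_1\in D(A^{-1})$, $\xi\in D(A)$ and $A\xi\in L^\infty(\Omega)$, then
\begin{equation}\label{id}
\int_Qu\,(\psi^*\xi+\psi A\xi)=\int_QF\psi\xi+c_0(\psi)\langle u_0,\xi\rangle+c_1(\psi)\langle u_1,\xi\rangle .
\end{equation}
The analogous identity holds in $\R^d$ for $u=S_1^0u_0+\cH^0F$, with $u_0,F\in L^1+L^\infty$ and $\xi\in\mathcal C_c^\infty(\R^d)$.
\end{lem}

\begin{proof}
The function $y=\langle u,\phi_n\rangle$ solves
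\[
y(t)=\langle u_0+tu_1,\phi_n\rangle+\frac1{\Gamma(\alpha)}\int_0^t(t-\tau)^{\alpha-1}\big(\langle F(\tau),\phi_n\rangle-\lambda_ny(\tau)\big)d\tau .
\]
Multiply by $\psi^*$, integrate, and use $\frac1{\Gamma(\alpha)}\int_\tau^\infty(t-\tau)^{\alpha-1}\psi^*(t)dt=\psi(\tau)$. As $n$ is arbitrary,
\[
\int_0^T\psi u\,dt=A^{-1}\Big(\int_0^T(\psi F-\psi^*u)\,dt+c_0(\psi)u_0+c_1(\psi)u_1\Big).
\]
The choice $\psi=\psi^{(j)}(\cdot/T)$ gives the first claim, and pairing with $A\xi$ gives \eqref{id}. In $\R^d$ the same computation applies to the Fourier transform when $u_0,F\in L^1$. The general case follows by truncation and dominated convergence.
\end{proof}

\begin{lem}\label{l3}
Let $1<m\leq q<\infty$ and $k=k(m,q)<1$. There are $\delta_0,t_0>0$ such that, for $0<\tau\leq t\leq t_0$ and $h$ vanishing outside $B_{t^{\alpha/4}}$,
\[
\norm{(S_1-S_1^0)(\tau)h}_q+\tau^{1-\alpha}\norm{(S_3-S_3^0)(\tau)h}_q\leq Ct^{\delta_0}\tau^{-\alpha k}\norm h_m .
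\]
\end{lem}

\begin{proof}
By \eqref{LpLq} and the Riesz--Thorin theorem, it suffices to treat $m=q=2$. Let $R=t^{\alpha/4}$, with $t_0$ so small that $B_{2R}\subset\Omega$, and let $\norm h_2=1$. For $|\arg\zeta|\geq\omega$ put $\ell=|\zeta|^{-1/2}$, $v=(A-\zeta)^{-1}h$ and $v^0=(-\Delta-\zeta)^{-1}h$. We claim that
\begin{equation}\label{res}
\norm{v-v^0}_2\leq C\ell^2(R+\ell/R).
\end{equation}
This is clear if $\ell>R$. Otherwise $\tilde v=\chi(\cdot/2R)v^0$ satisfies $\norm{\tilde v}_{H^1}\leq C\ell$ and $(-\Delta-\zeta)\tilde v=h+g$ with $\norm g_2\leq C\ell/R$. Thus $\norm{v^0-\tilde v}_2\leq C\ell^3/R$. Moreover,
\[
(A-\zeta)\tilde v=h+g+V\tilde v-\sum_{i,j}\partial_i\big((a_{ij}-\delta_{ij})\partial_j\tilde v\big).
\]
We have $\norm{V\tilde v}_2\leq C\ell$, and the last term is $O(R\ell)$ in $H^{-1}(\Omega)$. The norm of $(A-\zeta)^{-1}$ is $O(\ell^2)$ on $L^2$ and $O(\ell)$ from $H^{-1}$ to $L^2$, so \eqref{res} follows. Inserting \eqref{res} in \eqref{dunford} bounds the left side of the desired estimate by $C(R+\tau^{\alpha/2}/R)\leq Ct^{\alpha/4}$.
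\end{proof}

\section{Local solutions of \eqref{eq}}\label{S3}

This section proves part 1) of Theorem \ref{t1}. Let $(\gamma_0,\gamma_1)$ be admissible, so that $r\geq\gamma_c$.

\textbf{First step: the space $Y_T$.} Put $q_0=\max(2,b)$ and choose $q\in[q_0,2b]$ and $\theta$ as follows.
\begin{itemize}
\item[(i)] If $r<\mu_{q_0}$, take $q=q_0$ and $\theta=\alpha(\mu_q-r)$.
\item[(ii)] If $\mu_{q_0}\leq r<\mu_{2b}$, take $q$ such that $\theta=\alpha(\mu_q-r)$ lies in $(0,\min(\frac1b,\alpha-1))$.
\item[(iii)] If $r\geq\mu_{2b}$, take $q=2b$ and any $\theta\in(0,\min(\frac1b,\theta_{2b}))$, with $b\theta<\alpha(1-r)$ if $r<1$. Note that $\theta_{2b}>0$ because $d\leq3$.
\end{itemize}
By \eqref{C1} and \eqref{C2}, we have in all cases
\begin{equation}\label{par}
0<\theta\leq\min\Big(\theta_q,\frac1b\Big),\qquad\mu_q-\gamma_j\leq\min\Big(1,\frac{j+\theta}\alpha\Big),\quad j=0,1 .
\end{equation}
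If $\theta<\frac1b$, we let $Y_T$ be the space of continuous $L^q(\Omega)$-valued functions on $(0,T]$ with $t^\theta\norm{u(t)}_q\to0$ as $t\to0$, normed by $\sup_t\min(1,t)^\theta\norm{u(t)}_q$.

If $\theta=\frac1b$, we are in case (i) and $\gamma_j=\mu_q-\frac{j+1/b}\alpha$ for some $j$. Then \eqref{C2} is an equality and $j+\frac1b\leq\alpha$, which forces $b\geq2$ and $q=b$. If $\theta_b=\frac1b$, we would have $b=b_*$ and $r=\gamma_c$, which \eqref{C1} excludes. Hence $\theta_b>\frac1b$. In this case we let $Y_T=L^b(Q)$, normed by $\sup_n\norm{\one_{(n,n+1)}(t)u}_{L^b(Q)}$.

Both norms also define spaces $Y_\infty$. In both cases $\norm u_{Y_T}\to0$ as $T\to0$ for each fixed $u$.

\textbf{Second step: the free solution.} We show that $u_L=S_1u_0+S_2u_1$ satisfies
\begin{equation}\label{free}
\norm{u_L}_{Y_\infty}\leq C\norm{(u_0,u_1)}_\HH .
\end{equation}
By \eqref{ML},
\begin{equation}\label{gain}
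\norm{S_{j+1}(t)u_j}_{D(A^{\gamma_j+\nu})}\leq Ct^{j-\alpha\nu}\norm{u_j}_{D(A^{\gamma_j})},\qquad0\leq\nu\leq1 .
\end{equation}
Take $\nu=\min(1,\frac{j+\theta}\alpha)$ for $t\leq1$ and $\nu=1$ for $t\geq1$. By \eqref{par}, this bounds $\min(1,t)^\theta\norm{u_L(t)}_q$. If $\theta<\frac1b$, the density of finite sums of eigenfunctions then gives $u_L\in Y_\infty$ and \eqref{free}.

Let $\theta=\frac1b$. It remains to estimate the norm on $(0,1)$. If $j+\frac1b<\alpha$, then Minkowski's inequality, which applies since $b\geq2$, gives
\begin{align*}
\norm{S_{j+1}u_j}_{L^b(\R^+;D(A^{\mu_b}))}^2&\leq C\sum_n\lambda_n^{2\mu_b}|\langle u_j,\phi_n\rangle|^2\Big\lVert\frac{t^j}{1+\lambda_nt^\alpha}\Big\rVert_{L^b(\R^+)}^2\\
&=C\sum_n\lambda_n^{2\gamma_j^*}|\langle u_j,\phi_n\rangle|^2 .
\end{align*}
If $j+\frac1b\geq\alpha$, then \eqref{C2} shows that $\nu=(\mu_b-\gamma_j)_+$ satisfies $\nu\leq1$ and $j-\alpha\nu>-\frac1b$, so \eqref{gain} suffices.

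\textbf{Third step: contraction.} By \eqref{f} and H\"older's inequality,
\[
\norm{f_b(u)-f_b(v)}_{q/b}\leq C(\norm u_q+\norm v_q)^{b-1}\norm{u-v}_q .
\]
By \eqref{main} and \eqref{large}, $\norm{S_3(t)}_{q/b\to q}\leq Cg(t)$ with $g(t)=\min(t^{(b-1)\theta_q-1},t^{-1-\alpha})$. If $\theta<\frac1b$, then $\theta\leq\theta_q$ implies
\[
\int_0^tg(t-\tau)\min(1,\tau)^{-b\theta}d\tau\leq C\min(1,t)^{-\theta}.
\]
If $\theta=\frac1b$, then $\theta_b>\frac1b$ implies $\sum_n\norm g_{L^b(n,n+1)}<\infty$, and we use Young's inequality. In both cases, uniformly in $0<T\leq\infty$,
\begin{equation}\label{contr}
\norm{\cH f_b(u)-\cH f_b(v)}_{Y_T}\leq C(\norm u_{Y_T}+\norm v_{Y_T})^{b-1}\norm{u-v}_{Y_T}.
\end{equation}
The continuity in time required in $Y_T$ follows by approximating $f_b(u)$ with continuous functions vanishing near $t=0$.

Hence there is $\epsilon>0$ such that $u\mapsto u_L+\cH f_b(u)$ is a $\frac12$-contraction of the ball of radius $2\epsilon$ of $Y_T$ whenever $\norm{u_L}_{Y_T}\leq\epsilon$. By \eqref{free}, this condition holds near any given data if $T$ is small, and for $T=\infty$ if the data are small. This yields existence and Lipschitz dependence in $Y_T$.

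If $\theta<\frac1b$, two solutions in $Y_T$ agree near $t=0$ by \eqref{contr}, and afterwards by the singular Gronwall inequality. If $\theta=\frac1b$, then $b<b_*$ and uniqueness follows from part 1) of Theorem \ref{t2}, whose proof is independent of this section.

\textbf{Fourth step: persistence of regularity.} Let $r<1$ and $T<\infty$. By \eqref{gain} and density, $u_L\in\mathcal C([0,T];D(A^r))$. Put $\eta=1-b\theta/\alpha\in(0,1)$. In cases (i) and (ii),
\[
\eta-r-k(q/b,2)=(b-1)(r-\gamma_c)\geq0 .
\]
In case (iii), $k(q/b,2)=0$ and $r<\eta$. So \eqref{Sob} gives $\norm{S_3(t)h}_{D(A^r)}\leq Ct^{b\theta-1}\norm h_{q/b}$. It follows that \eqref{contr} remains true with the norm of $\mathcal C([0,T];D(A^r))$ on the left and a constant depending on $T$. This proves part 1). \qed

\section{Non-existence of local solutions}\label{S4}

We now prove part 2) of Theorem \ref{t1}. Let $f_b(u)=|u|^b$ and let $\mathcal E\subset\HH$ be the set of data having a weak solution $u$ on some interval $(0,T)$.

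\textbf{First step: $\gamma_j<-1$ for some $j$.} By Lemma \ref{l2}, data in $\mathcal E$ satisfy $A^{-1}u_j\in L^1(\Omega)$. By the open mapping theorem, this condition defines a meager set unless $D(A^{\gamma_j+1})$ embeds continuously in $L^1(\Omega)$. There is no such embedding, since $\cos(nx_1)$ tends to $0$ in the first space but not in the second.

From now on $\gamma_0,\gamma_1\geq-1$. By elliptic regularity, $\phi_1\in W^{2,\kappa}_{\rm loc}(\Omega)\subset\mathcal C^1(\Omega)$, and we may take $\phi_1>0$. For $\zeta\in\mathcal C_c^\infty(\Omega)$, the function
\begin{equation}\label{prod}
A(\phi_1\zeta)=\lambda_1\phi_1\zeta-2\sum_{i,j}a_{ij}\partial_i\phi_1\partial_j\zeta-\phi_1\sum_{i,j}\partial_i(a_{ij}\partial_j\zeta)
\end{equation}
is bounded, even though $V$ need not be. For small $R$ put
\[
\xi_R=\phi_1\,\chi(\cdot/R)^l,\qquad\psi_R(t)=(1-R^{-2/\alpha}t)_+^l .
\]
By \eqref{psi} and \eqref{prod},
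\begin{equation}\label{test}
|\psi_R^*\xi_R+\psi_RA\xi_R|\leq CR^{-2}(\psi_R\xi_R)^{1/b}.
\end{equation}
The function $\nu\mapsto R^{2\nu-d/2}\norm{\xi_R}_{D(A^\nu)}$ is log-convex on $(-\infty,1]$. Uniformly in $R$, it is bounded below at $\nu=0$ and bounded above at $\nu=1$. It is also bounded above at $\nu=-\frac14$, because $L^{2d/(d+1)}(\Omega)\subset D(A^{-1/4})$. It is therefore bounded below at each $\nu\leq1$, and in particular
\begin{equation}\label{lower}
\norm{\xi_R}_{D(A^{-\gamma_j})}\geq cR^{\frac d2+2\gamma_j}.
\end{equation}

\textbf{Second step: $r<\gamma_c$.} For $z=(u_0,u_1)$ set
\[
L_R(z)=R^{2b'-N}\big(c_0(\psi_R)\langle u_0,\xi_R\rangle+c_1(\psi_R)\langle u_1,\xi_R\rangle\big).
\]
Let $\HH_0$ be the dense subspace of pairs of finite sums of eigenfunctions. From \eqref{lower} and the scaling of $c_j$ we get
\begin{equation}\label{LR}
\norm{L_R}_{\HH'}\geq cR^{2(r-\gamma_c)},\qquad L_R(z)=O(R^\sigma)\quad\text{for }z\in\HH_0 .
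\end{equation}
Let $z\in\mathcal E$, $R^{2/\alpha}\leq T$ and $m_R=\int_Q|u|^b\psi_R\xi_R$. By \eqref{id}, \eqref{test} and H\"older's inequality,
\begin{equation}\label{MP}
m_R+R^{N-2b'}L_R(z)\leq I_R:=CR^{-2}\int_Q|u|(\psi_R\xi_R)^{1/b}\leq CR^{\frac N{b'}-2}m_R^{1/b},
\end{equation}
with constants independent of $u$. Young's inequality gives $L_R(z)\leq C$. So $\mathcal E$ is covered by the closed sets $\{z:L_R(z)\leq C\text{ for all }R\leq1/M\}$, $M$ a large integer. If $r<\gamma_c$, then \eqref{LR} shows that none of these sets contains a ball centered in $\HH_0$. Thus $\mathcal E$ is meager.

\textbf{Third step: $r=\gamma_c$ and $b=b_*$.} Now $N=2b'$. Put $R_n=2^{-n}$. H\"older's inequality and $\int_{\rho\leq2R}R/\rho\leq CR^N$ give
\[
I_R^b\leq C\int_{Q\cap\{\rho\leq2R\}}|u|^b(\rho/R)^{b-1},\qquad\text{hence}\qquad\sum_nI_{R_n}^b\leq C\norm u_{L^b(Q)}^b .
\]
So there is an integer $M$, depending on $u$, such that for each $K\geq M$ some $i\in[K,2K]$ has $I_{R_i}\leq MK^{-1/b}$. For $n\geq2K$, \eqref{MP} gives $L_{R_n}(z)\leq Cm_{R_n}^{1/b}\leq Cm_{R_i}^{1/b}$ and $m_{R_i}\leq I_{R_i}+|L_{R_i}(z)|$. Therefore
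\begin{equation}\label{dc}
L_{R_n}(z)\leq C\Big(MK^{-1/b}+\max_{K\leq i\leq2K}|L_{R_i}(z)|\Big)^{1/b},\qquad K\geq M,\ n\geq2K .
\end{equation}
For each $M$ these inequalities define a closed subset of $\HH$. Suppose that it contains a closed ball of radius $\epsilon$ centered at $z\in\HH_0$. Let $z_n$ be the unit vector representing $L_{R_n}/\norm{L_{R_n}}_{\HH'}$. By \eqref{LR}, $L_{R_n}(z_n)\geq c$ and $z_n\to0$ weakly. Apply \eqref{dc} to $z+\epsilon z_n$, let $n\to\infty$, and then let $K\to\infty$. We find $c\epsilon\leq0$, a contradiction. Thus $\mathcal E$ is meager.

\textbf{Fourth step: \eqref{C1} holds and \eqref{C2} fails for some $j$.} In this step the constants may depend on $u$. Put $g(\tau)=\tau^{-1/b'}\int_0^\tau\norm{u(t)}_b\,dt$. The inequalities of H\"older and Hardy show that $g$ is bounded and that $\int_0^Tg(\tau)^b\frac{d\tau}\tau<\infty$. For $0<\tau\leq T$, identity \eqref{id} with $\psi=\psi^{(j)}(\cdot/\tau)$ gives
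\begin{equation}\label{trace}
|\langle u_j,\xi\rangle|\leq C\tau^{\alpha-j-\frac1b}\Big(g(\tau)\big(\tau^{-\alpha}\norm\xi_{b'}+\norm{A\xi}_{b'}\big)+\tau^{-\frac1{b'}}\norm\xi_\infty\Big).
\end{equation}

Suppose first that $b\geq2$. Taking $\xi=\xi_R$, we obtain
\begin{equation}\label{trace2}
|\langle u_j,\xi_R\rangle|\leq CR^{\frac d{b'}-2}\tau^{\alpha-j-\frac1b}\big(g(\tau)+\tau^{-\frac1{b'}}R^{2-\frac d{b'}}\big),\qquad R^{2/\alpha}\leq\tau\leq T .
\end{equation}
If $j+\frac1b<\alpha$, then $\gamma_c\leq\gamma_j+\frac j\alpha<\mu_b-\frac1{\alpha b}$. Hence $N<2b'$ by \eqref{sign}, and we take $\tau=R^{2/\alpha}$. If $j+\frac1b\geq\alpha$, then $j=1$ and $\gamma_c\leq\gamma_1+\frac1\alpha<\mu_b$. Hence $d<2b'$, and we take $\tau=T$. In both cases
\[
|\langle u_j,\xi_R\rangle|\leq CR^{\frac d2+2\gamma_j^*}.
\]
When $j+\frac1b=\alpha$ this can be improved. Fix a small $\epsilon>0$ and choose $\tau\in[R^\epsilon,T]$ with $g(\tau)\leq C|\log R|^{-1/b}$. Then \eqref{trace2} gives the same bound with an extra factor $|\log R|^{-1/b}$. Since \eqref{C2} fails, either $\gamma_j<\gamma_j^*$, or $\gamma_j=\gamma_j^*$ and $j+\frac1b=\alpha$. In view of \eqref{lower}, the Banach--Steinhaus theorem shows that $\mathcal E$ is meager.

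Suppose next that $b<2$. As $\gamma_j\geq-1$, the failure of \eqref{C2} means that $\nu:=\frac{j+1/b}\alpha\leq1$ and $\gamma_j\leq-\nu$. Fix a nonzero $\zeta\in\mathcal C_c^\infty(\Omega\cap B_1)$. We use \eqref{trace} with $\xi=\eta_n:=\phi_1\zeta\cos(2^nx_1)$ and $\tau=\tau_n:=4^{-n/\alpha}$. By \eqref{prod}, for large $n$,
\[
4^{-n\nu}|\langle u_j,\eta_n\rangle|\leq C\big(g(\tau_n)+\tau_n^{\alpha-1/b'}\big).
\]
The right side is in $\ell^b$, because $\tau^{1/b'}g(\tau)$ is nondecreasing and $\int_0^T g^b\frac{d\tau}\tau<\infty$. The elements $h\in D(A^{\gamma_j})$ with $(4^{-n\nu}\langle h,\eta_n\rangle)_n\in\ell^b$ form a subspace which is a countable union of closed sets. It is meager as soon as it is proper. Consider
\[
h=\phi_1^{-1}\zeta\sum_{i\geq1}i^{-1/b}4^{i\nu}\cos(2^ix_1).
\]
The map $v\mapsto\big(4^{i\nu}\int v\phi_1^{-1}\zeta\cos(2^ix_1)\,dx\big)_i$ is bounded from $D(A^\nu)$ to $\ell^2$. For $\nu=0$ and $\nu=1$ this is Bessel's inequality, since $H^2$ is an algebra, and the general case follows by interpolation. As $\sum i^{-2/b}<\infty$, we get $h\in D(A^{-\nu})\subset D(A^{\gamma_j})$. On the other hand, the rapid decay of the Fourier transform of $\zeta^2$ gives
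\[
4^{-n\nu}\langle h,\eta_n\rangle=\tfrac12\norm\zeta_2^2\,n^{-1/b}+O(4^{-n\nu}),
\]
which is not in $\ell^b$. The four steps cover all non-admissible pairs, and Theorem \ref{t1} is proved. \qed

\section{Self-similar solutions}\label{S5}

In this section we construct the solutions in $\R^d$ which are responsible for non-uniqueness. We assume $b>b_*$, that is $\sigma+2<N$, and we fix $q$ such that
\begin{equation}\label{q}
b<q<\infty,\qquad0<\theta:=\theta_q<\tfrac1b .
\end{equation}
Let $\Lambda_sh=s^{-\alpha\sigma/2}h(s^{-\alpha/2}\,\cdot)$. Then $\norm{\Lambda_sh}_q=s^{-\theta}\norm h_q$ and $\Lambda_sS_3^0(t)=s^{1-\alpha}S_3^0(st)\Lambda_s$. We denote by $G^0(t,x)$ the convolution kernel of $S_3^0(t)$.

Let $X$ be the Banach space of continuous functions $u$ on $(0,\infty)\times\R^d$, radial in $x$, such that $u(t)=\Lambda_tu(1)$ and $\norm u_X=\sup\rho^\sigma|u|<\infty$. We set
\[
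\Psi(u)=\cH^0(|u|^b),\qquad u_*=\begin{cases}S_1^0(\cdot)|x|^{-\sigma}&\text{if $d=3$ and $b\geq5$},\\ \Psi(\rho^{-\sigma})&\text{otherwise},\end{cases}
\]
and we study the set
\[
\mathcal S=\{(a,u)\in[0,\infty)\times X:\ u=au_*+\Psi(u)\}.
\]

\begin{lem}\label{l4}
The map $\Psi:X\to X$ is completely continuous, $\norm{\Psi(u)}_X\leq C\norm u_X^b$, and $u_*\in X$. Moreover $\Psi(u)\geq0$ and $u_*\geq0$.
\end{lem}

\begin{proof}
We have $d<N$, $\sigma+2<N$ and $d+\sigma+2>N$. Splitting the integral into the neighborhoods of the two singularities and the rest gives $\rho^{-d}*\rho^{-\sigma-2}\leq C\rho^{N-d-\sigma-2}$ on $\R^{1+d}$. Hence, by \eqref{G},
\[
|\Psi(u)(1,x)|\leq C\norm u_X^b(1+|x|)^{-\sigma-2+\frac2\alpha},
\]
and in the same way $\Psi$ is locally Lipschitz. This decay is faster than $|x|^{-\sigma}$. For $u$ in a bounded set, $|u|^b$ is bounded in $L^1(0,\frac12;L^{q/b})$ and in $L^\infty((\frac12,1)\times\R^d)$. By \eqref{LpLq} and the continuity of translations of $G^0(t,\cdot)$ in $L^{(q/b)'}$ and in $L^1$, the functions $\Psi(u)(1,\cdot)$ are equicontinuous. Ascoli's theorem gives compactness.

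For $d=3$ and $b\geq5$ we have $|x|^{-\sigma}\in L^2+L^\infty$, while the kernel of $S_1^0(1)$ lies in $L^1\cap L^2$ and is $O(|x|^{-3})$. So $u_*(1)$ is bounded, continuous and $O(|x|^{-\sigma})$.

Positivity follows from Bernstein's theorem. For $d=3$, the Laplace transform of $G^0(\cdot,x)$ is $z\mapsto e^{-z^{\alpha/2}|x|}/(4\pi|x|)$, which is completely monotone. So $G^0\geq0$, and integration in $x_3$ gives the case $d=2$. For $d=3$ and $b\geq5$, the Laplace transform of $u_*(\cdot,x)$ is
\[
z^{\alpha-1}(z^\alpha-\Delta)^{-1}|x|^{-\sigma}=\frac{z^{\frac\alpha2-1}}{2|x|}\int_0^\infty e^{-\tau z^{\alpha/2}}\big(g(|x|+\tau)+g(|x|-\tau)\big)d\tau,
\]
where $g(y)=y|y|^{-\sigma}$ is odd and increasing. It is again completely monotone.
\end{proof}

The next estimate is the key point of the construction.

\begin{lem}\label{l5}
There is $C$ such that every $(a,u)\in\mathcal S$ satisfies $a\leq C$ and $0\leq u\leq C|x|^{-\sigma}$. Moreover, extending $u$ and $G^0$ by zero to $t\leq0$,
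\begin{equation}\label{tail}
\big((G^0\one_{\{\rho>R\}})*u^b\big)(t,x)\leq CR^{-\sigma},\qquad R\geq|x| .
\end{equation}
\end{lem}

\begin{proof}
Put $F=u^b$, so that $F(t,x)=\ell^{\sigma+2}F(\ell^{2/\alpha}t,\ell x)$ for all $\ell>0$. We apply Lemma \ref{l2} with $\xi=\chi(\cdot/8)^l$ and $\psi=(1-t/\tau)_+^l$, $\tau\geq1$. As in \eqref{MP},
\[
\iint F\psi\xi+aP_\tau\leq C\iint u(\psi\xi)^{1/b}\leq\frac12\iint F\psi\xi+C\tau .
\]
Here $P_\tau$ equals $c_0(\psi)\int|x|^{-\sigma}\xi$ or $\iint\rho^{-\sigma-2}\psi\xi$, and is positive. Therefore $a\leq C$ and
\begin{equation}\label{avg}
\int_0^\tau\!\int_{B_4}F\leq C(1+\tau),\qquad\tau>0 .
\end{equation}

For $t\geq1$ we average the identity $\int_{B_2}F(t)=\ell^{\sigma+2-d}\int_{B_{2\ell}}F(\ell^{2/\alpha}t)$ over $\ell\in[1,2]$. By \eqref{avg} we get $\int_{B_2}F(t)\leq C$. Hence $\int_{t-1}^t\int_{B_2}F\leq C$ for all $t$. By scaling, the quantity
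\[
M(R)=\int_{t-R^{2/\alpha}}^t\int_{|y-x|\leq R}F(\tau,y)\,dy\,d\tau
\]
satisfies $M(R)\leq CR^{N-\sigma-2}$ for $R\geq|x|/2$. With \eqref{G} and a dyadic decomposition, this proves \eqref{tail}.

For small $R$ we use the two symmetries of $F$. Write $F(\tau,y)=|y|^{-\sigma-2}h(\tau|y|^{-2/\alpha})$. Restricting \eqref{avg} to $\frac12<|y|<1$ gives $\int_0^\tau h\leq C(1+\tau)$. If $|x|=1$ and $R\leq\frac12$, then
\[
M(R)\leq CR^{d-1}\int_{1-R}^{1+R}\int_{t-R^{2/\alpha}}^th(\tau\ell^{-2/\alpha})\,d\tau\,d\ell .
\]
If $t\leq2$, the integral in $\tau$ is bounded. If $t>2$, the integral in $\ell$ is at most $C\tau^{-1}\int_0^{4\tau}h\leq C$, and $R^{2/\alpha}\leq R$. In both cases $M(R)\leq CR^d$. Since $d+2-N=2-\frac2\alpha>0$, we conclude that
\[
\Psi(u)(t,x)\leq C\sum_{R\in2^{\mathbb Z}}R^{2-N}M(R)\leq C,\qquad|x|=1,\ t>0 .
\]
By scaling, $\Psi(u)\leq C|x|^{-\sigma}$. The same bound holds for $au_*$.
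\end{proof}

We now describe the linearized equation. Let $0\leq\bar u\in X$ and $W=b\bar u^{b-1}$. If $w(t)=\Lambda_t\tilde w(t)$, a change of variables gives
\begin{equation}\label{K}
\begin{gathered}
\cH^0(Ww)(t)=\Lambda_t\int_0^1K(s)\tilde w(st)\,ds,\\
K(s)h=S_3^0(1-s)\big(W(s)\Lambda_sh\big)=s^{-\alpha}S_3^0(1-s)\Lambda_s\big(W(1)h\big).
\end{gathered}
\end{equation}
By \eqref{main}, $\norm{K(s)}_{q\to q}\leq Cs^{-b\theta}(1-s)^{(b-1)\theta-1}$, which is integrable by \eqref{q}. We will also use the following property.
\begin{itemize}
\item[($*$)] The operator $h\mapsto S_3^0(\tau)\Lambda_s(Ph)$ is compact on $L^q(\R^d)$ and depends continuously, in norm, on $(\tau,s,P)\in(0,\infty)^2\times\mathcal C_0(\R^d)$.
\end{itemize}
To check it, approximate $G^0(1,\cdot)$ in $L^1$, and $P$ uniformly, by continuous functions with compact support.

On the complex space $L^q(\R^d)$, the operators $\widehat K(\nu)=\int_0^1s^\nu K(s)\,ds$ are thus compact and holomorphic in $\re\nu>0$, and they tend to $0$ as $\nu\to+\infty$. By the analytic Fredholm theorem, the set
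\[
\Sigma(\bar u)=\{\nu:\ \re\nu>0,\ I-\widehat K(\nu)\text{ is not invertible}\}
\]
is discrete, and $I-\widehat K(\nu)$ has a nontrivial kernel for each $\nu\in\Sigma(\bar u)$.

\begin{prop}\label{p1}
There is $(a,\bar u)\in\mathcal S$ such that one of the following holds:
\begin{itemize}
\item[(A)] $a=0$ and $\bar u\neq0$;
\item[(B)] $d=3$, $b\geq5$, and $\Sigma(\bar u)$ contains a point $\nu$ with $\re\nu>1$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{First step: $\mathcal S$ is bounded.} The Leray--Schauder degree of $u\mapsto u-au_*-\Psi(u)$ on a large ball is then independent of $a\geq0$. It is zero, since there is no solution for large $a$. For $a=0$ the degree on a small ball is $1$, because $\norm{\Psi(u)}_X\leq C\norm u_X^b$. Hence (A) holds.

\textbf{Second step: blow-up when $\mathcal S$ is unbounded.} We rescale in the manner of \cite{GS2}. By Lemma \ref{l5}, there are $(a_n,u_n)\in\mathcal S$ with $\norm{u_n(1)}_\infty\to\infty$. Choose $T_n\to\infty$ such that $Z_n=u_n(T_n)$ satisfies $\norm{Z_n}_\infty=1$. Fix $R$. For large $n$ we have $u_n^b\leq2$ on $[T_n-R^{2/\alpha},T_n]\times\R^d$, and \eqref{tail} gives
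\[
Z_n(x)=a_nu_*(T_n,x)+\big((G^0\one_{\{\rho\leq R\}})*u_n^b\big)(T_n,x)+O(R^{-\sigma}),\qquad|x|\leq R .
\]
The first term tends to $0$ uniformly. The second is equicontinuous, as $G^0\one_{\{\rho\leq R\}}\in L^1(\R^{1+d})$. Since also $Z_n\leq C|x|^{-\sigma}$, a subsequence converges uniformly to a function $Z$ with $\norm Z_\infty=1$ and $0\leq Z\leq C|x|^{-\sigma}$.

Apply Lemma \ref{l2} to $\Psi(u_n)$ with $\psi(t/T_n)$ and $\xi$, where $\psi\in\mathcal C_c^\infty(0,\infty)$ and $\xi\in\mathcal C_c^\infty(\R^d)$, and divide by $T_n$. The term containing $\psi^*$ is $O(T_n^{-\alpha})$, because $\Psi(u_n)\leq C|x|^{-\sigma}$ and $\sigma<d$. As $u_n(sT_n)=\Lambda_sZ_n$, we find in the limit
\[
\int_0^\infty\psi(s)\int_{\R^d}\big(\Lambda_sZ\,\Delta\xi+(\Lambda_sZ)^b\xi\big)\,dx\,ds=0 .
\]
Hence $-\Delta Z=Z^b$, and $Z$ is positive and of class $\mathcal C^2$. Positive superharmonic functions in the plane are constant, so $d=3$. By the theorem of Gidas and Spruck \cite{GS1}, this equation has no positive solution in $\R^3$ if $1<b<5$. So $b\geq5$.

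\textbf{Third step: $Z$ is unstable.} We use a test function of the kind employed by Farina \cite{F}. Let $\chi_R=\chi(\cdot/R)$ and $y_R=Z^{(b+1)/2}\chi_R$. Multiplying the equation by $Z^b\chi_R^2$ and integrating by parts, we get
\[
\int\big(|\nabla y_R|^2-bZ^{b-1}y_R^2\big)=\Big(\frac{(b+1)^2}{4b}-b\Big)\int Z^{2b}\chi_R^2+O\Big(R^{-2}\int_{B_R\setminus B_{R/2}}Z^{b+1}\Big).
\]
The error is $O(R^{-1-2\sigma})$, so the left side is negative for large $R$. Since $Z\to0$ at infinity, $-\Delta-bZ^{b-1}$ has an eigenvalue $-z_0^\alpha$ with $z_0>0$. Its eigenfunction lies in $H^2(\R^3)\subset L^q(\R^3)$.

\textbf{Fourth step: $u_n$ is unstable.} Let $\widehat K_n$ correspond to $\bar u=u_n$. With $s=1-\tau/T_n$, we have
\[
\mathcal L_n(z)h:=\Lambda_{T_n}\widehat K_n(zT_n)\Lambda_{T_n}^{-1}h=\int_0^{T_n}s^{zT_n-\alpha}S_3^0(\tau)\Lambda_s\big(bZ_n^{b-1}h\big)\,d\tau .
\]
For $z$ in a compact subset of $\{\re z>0\}$ and large $n$, the integrand has norm at most $C\tau^{\alpha-1}e^{-\tau\re z/2}$ on $L^q$. By ($*$) and dominated convergence, $\mathcal L_n(z)$ converges in norm, locally uniformly in $z$, to
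\[
\mathcal L(z)=\int_0^\infty e^{-z\tau}S_3^0(\tau)\,bZ^{b-1}d\tau .
\]
For $z>0$ this operator equals $(z^\alpha-\Delta)^{-1}bZ^{b-1}$, so $I-\mathcal L(z_0)$ is not injective. By the analytic Fredholm theorem, $I-\mathcal L(z)$ is invertible on the boundary of a small disc centered at $z_0$.

Suppose that $I-\mathcal L_n(z)$ is invertible on the whole closed disc for infinitely many $n$. The maximum principle then bounds $(I-\mathcal L_n(z_0))^{-1}$ uniformly, and $I-\mathcal L(z_0)$ is injective. This is a contradiction. So for large $n$ there is $z_n$ in the disc with $z_nT_n\in\Sigma(u_n)$, and (B) holds.
\end{proof}

\section{Uniqueness and non-uniqueness}\label{S6}

In this section we prove Theorem \ref{t2} and Corollary \ref{c1}. The inequality in \eqref{U} reads $\frac1p\leq\theta_q$. Since $\theta_\infty=\frac\alpha{b-1}>\frac1b$, it is strict for $q=\infty$. As $\Omega$ is bounded, we may therefore assume $q<\infty$.

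\medskip
\textbf{Proof of part 1) of Theorem \ref{t2}.} Let $u,v$ be the two solutions and $w=u-v=\cH(f_b(u)-f_b(v))$. We claim that $w\in L^{\tilde p}(0,T;L^{\tilde q}(\Omega))$ for some $\tilde p\in(b,\infty)$ and $\tilde q\geq b$. This is clear if $p>b$. If $p=b$, put $\tilde q=\max(b,q/b)$. By \eqref{LpLq},
\[
\norm{S_3(t)}_{q/b\to\tilde q}\leq Ct^{(b-1)\theta_q-1+\alpha k(\tilde q,q)} .
\]
The exponent is larger than $-\frac1b$. Indeed $\theta_q\geq\frac1b$, and either $\tilde q<q$, or $q=b\neq b_*$ and $\theta_q>\frac1b$. As $f_b(u)-f_b(v)\in L^1(0,T;L^{q/b}(\Omega))$, Young's inequality proves the claim.

Put $y(t)=\norm{w(t)}_{\tilde q}$ and $h(t)=(\norm{u(t)}_q+\norm{v(t)}_q)^{b-1}$, so that $h\in L^{p/(b-1)}(0,T)$. By \eqref{main},
\[
y(t)\leq C\int_0^t(t-\tau)^{\frac{b-1}p-1}h(\tau)y(\tau)\,d\tau .
\]
Since $\frac{b-1}p+\frac1{\tilde p}<1$, the Hardy--Littlewood--Sobolev inequality applies. If $y=0$ on $(0,t_1)$, it gives
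\[
\norm y_{L^{\tilde p}(t_1,t_2)}\leq C\norm h_{L^{p/(b-1)}(t_1,t_2)}\norm y_{L^{\tilde p}(t_1,t_2)} .
\]
Starting from $t_1=0$, we obtain $y=0$ on $(0,T)$ in finitely many steps. \qed

\medskip
\textbf{Proof of part 2) when $p=q=b=b_*$.} Take $T=1$ and note that $(N-2)b=N=2b'$. For large $n$, let $g_n$ be the characteristic function of $Q\cap\{\rho<1/n\}$ divided by its integral. Then $g_n\leq C_0\rho^{-N}$. There is $M$ such that, for all $\epsilon>0$,
\begin{equation}\label{conv}
\norm F_{L^1(Q)}\leq\epsilon,\quad|F|\leq C_0\epsilon\rho^{-N}\qquad\Longrightarrow\qquad|\cH F|\leq M\epsilon\rho^{2-N}.
\end{equation}
This follows from \eqref{G}: use the pointwise bound on $F(\tau,y)$ where $\rho(t-\tau,x-y)\leq\frac12\rho(t,x)$, and the $L^1$ bound elsewhere. We fix $\epsilon>0$ with $(M\epsilon)^b\leq C_0\epsilon$.

The operator $\cH$ is compact on $L^1(Q)$. Indeed, by \eqref{Sob} with $m=1$, $\nu=\frac18$ and $\eta=\frac78$, it is the norm limit of its truncations to finitely many eigenfunctions. On each eigenfunction it acts as a convolution in time with a continuous kernel.

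On the closed convex set $\{u\in L^1(Q):|u|\leq M\epsilon\rho^{2-N}\}$ define
\[
J_n(u)=\int_{Q\cap\{\rho\geq1/n\}}|u|^b,\qquad F_n(u)=\frac{\epsilon\,\one_{\{\rho\geq1/n\}}|u|^b}{\max(\epsilon,J_n(u))}+\big(\epsilon-J_n(u)\big)_+g_n .
\]
Then $0\leq F_n(u)\leq C_0\epsilon\rho^{-N}$ and $\int_QF_n(u)=\epsilon$. By \eqref{conv} and Schauder's theorem, there is $v_n$ in this set with $v_n=\cH F_n(v_n)$. If $J_n(v_n)\geq\epsilon$, then $F_n(v_n)\leq C_n|v_n|$, and Gronwall's inequality in $L^1(\Omega)$ gives $v_n=0$, which is absurd. Hence $F_n(v_n)=|v_n|^b$ on $\{\rho\geq1/n\}$.

A subsequence of $(v_n)$ converges to some $u$, in $L^1(Q)$ and almost everywhere. Then $F_n(v_n)\to|u|^b$ in $L^1(Q\cap\{\rho>R\})$ for every $R>0$. The remaining mass $\epsilon'=\epsilon-\int_Q|u|^b\geq0$ concentrates at the origin. Passing to the limit in \eqref{id} and using \eqref{test}, we find
\[
\epsilon'\phi_1(0)\leq CR^{-2}\int_{Q\cap\{\rho\leq2R\}}|u|\leq C\norm u_{L^b(Q\cap\{\rho\leq2R\})} .
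\]
Letting $R\to0$ gives $\epsilon'=0$. Hence $F_n(v_n)\to|u|^b$ in $L^1(Q)$, and $u=\cH(|u|^b)$ with $\int_Q|u|^b=\epsilon$. So $u$ and $0$ are distinct weak solutions with zero data. \qed

\medskip
\textbf{Proof of part 2) when $\theta_q<\frac1p$.} Here $\theta_b<\frac1b$, so $b>b_*$. Increasing $q$ if necessary, we may assume that \eqref{q} holds and that $p\theta<1$. Let $(a,\bar u)$ be given by Proposition \ref{p1}, and put $W=b\bar u^{b-1}$ and $u_0=a|x|^{-\sigma}$. In case (A) we have $u_0=0$. In case (B) we have $\sigma\leq\frac12$, so $u_0\in L^2(\Omega)$. Let $f_b(u)=|u|^b$ or $f_b(u)=|u|^{b-1}u$. Since $\bar u\geq0$, we have in all cases
\[
\bar u=S_1^0u_0+\cH^0f_b(\bar u),\qquad W=f_b'(\bar u).
\]
The function $v=\bar u+w$ vanishes outside $\Omega$ and solves $v=S_1u_0+\cH f_b(v)$ as soon as
\begin{equation}\label{w}
w-\cH^0(Ww)=\mathcal N(w),
\end{equation}
where
\begin{gather*}
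\mathcal N(w)=e+(\cH-\cH^0)(Ww)+\cH\big(f_b(\bar u+w)-f_b(\bar u)-Ww\big),\\
e=(S_1-S_1^0)u_0+(\cH-\cH^0)(\bar u^b).
\end{gather*}

\textbf{First step: the error.} Let $0<\tau\leq t\leq t_0$. Since $\bar u\in X$,
\[
\norm{\bar u(\tau)}_q\leq C\tau^{-\theta},\qquad\norm{\one_{\{|x|>t^{\alpha/4}\}}\bar u(\tau)}_q\leq Ct^{-\theta/2}\leq Ct^{\theta/2}\tau^{-\theta}.
\]
We use Lemma \ref{l3} with $m=q/b$ inside $B_{t^{\alpha/4}}$, and \eqref{main} outside. For some $\delta_0\in(0,1)$ this gives
\begin{equation}\label{err}
\norm{(\cH-\cH^0)(Ww)(t)}_q\leq Ct^{\delta_0}\int_0^t(t-\tau)^{(b-1)\theta-1}\tau^{-(b-1)\theta}\norm{w(\tau)}_q\,d\tau .
\end{equation}
The choice $w=\bar u/b$ bounds the second term of $e$. In case (B), split $u_0$ according to the regions $|x|<t^{\alpha/2}$, $t^{\alpha/2}<|x|<t^{\alpha/4}$ and $|x|>t^{\alpha/4}$. The three pieces are respectively $O(t^{\alpha\mu_q-\theta})$ in $L^2$, $O(t^{-\theta})$ in $L^q$ and $O(t^{-\theta/2})$ in $L^q$. We apply Lemma \ref{l3} to the first two and \eqref{LpLq} to the third. After decreasing $\delta_0$, we get
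\begin{equation}\label{e}
\norm{e(t)}_q\leq Ct^{\delta_0-\theta}.
\end{equation}

\textbf{Second step: a right inverse.} As $\Sigma(\bar u)$ is countable, we can choose $\delta\in(0,\delta_0)$ such that it does not meet the line $\re\nu=\delta$. Let $\mathcal X_T$ be the Banach space with norm $\operatorname*{ess\,sup}_{0<t<T}t^{\theta-\delta}\norm{w(t)}_{L^q(\R^d)}$.

We use the operator-valued form of Wiener's lemma \cite{BoP}; see also \cite{Pr}. It states the following. Let $\mathcal B$ be the algebra of bounded operators on a complex Banach space and let $\mathsf k\in L^1(\R;\mathcal B)$. If $I-\widehat{\mathsf k}(y)$ is invertible for every real $y$, then $(I-\widehat{\mathsf k})^{-1}=I+\widehat{\mathsf r}$ for some $\mathsf r\in L^1(\R;\mathcal B)$.

Take $\log t$ as the variable and $t^{-\delta}\Lambda_t^{-1}w(t)$ as the unknown. Then $\mathcal X_\infty$ becomes $L^\infty(\R;L^q)$. By \eqref{K}, $w\mapsto\cH^0(Ww)$ becomes the convolution with an integrable kernel whose Fourier transform is $\widehat K(\delta+iy)$. So $w\mapsto w-\cH^0(Ww)$ is invertible on $\mathcal X_\infty$, and its inverse preserves real functions. Extending by zero, inverting and restricting, we obtain a right inverse $\mathcal R$ on $\mathcal X_T$ whose norm is bounded independently of $T$.

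\textbf{Third step: conclusion.} With $\eta=\min(1,b-1)$ we have
\[
|f_b'(\bar u+w)-f_b'(\bar u)|\leq C|w|^\eta(\bar u+|w|)^{b-1-\eta}.
\]
Combine this with \eqref{main}, \eqref{err} and \eqref{e}. It follows that $\norm{\mathcal N(0)}_{\mathcal X_T}\leq CT^{\delta_0-\delta}$, and that $\mathcal N$ has Lipschitz constant at most $C(T^{\delta_0}+T^{\delta\eta})$ on the unit ball of $\mathcal X_T$. Hence, for small $T$ and every $w_0$ with $\norm{w_0}_{\mathcal X_T}\leq\frac12$, the equation
\begin{equation}\label{fp}
w=w_0+\mathcal R\mathcal N(w)
\end{equation}
has a solution in the unit ball. If $w_0=\cH^0(Ww_0)$, then $w$ solves \eqref{w}. In that case $v=\bar u+w$ is a weak solution of \eqref{eq} with data $(u_0,0)$. It satisfies $\norm{v(t)}_q\leq Ct^{-\theta}$, so $v\in L^p(0,T;L^q(\Omega))$.

In case (A), take $w_0=0$. Then $\norm{v(t)}_q\geq t^{-\theta}(\norm{\bar u(1)}_q-t^\delta)$, so $v$ is a nonzero solution with zero data. This case necessarily occurs if $d=2$ or $b<5$.

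In case (B), let $h=\widehat K(\nu)h$ with $\norm h_q=1$ and $\re h\neq0$, and put $w_*(t)=\re(t^\nu\Lambda_th)$. By \eqref{K}, $w_*=\cH^0(Ww_*)$. Also $\norm{w_*}_{\mathcal X_T}\leq1$, since $\re\nu>\delta$. As $\re(t^\nu h)$ is analytic in $t>0$, $w_*$ does not vanish identically on $(0,T)$. Take $w_0=cw_*$ with $|c|\leq\frac12$. By \eqref{fp}, $w$ determines $c$. So distinct values of $c$ give distinct solutions with the same data, and Theorem \ref{t2} is proved. \qed

\medskip
\textbf{Proof of Corollary \ref{c1}.} For $(\gamma_0,\gamma_1)=(\gamma,s)$ we have $r=\gamma=\mu_{2b}<1$. As $\mu_{2b}>\max(\gamma_c,\mu_{q_0})$, this pair is admissible. It falls under case (iii) of Section \ref{S3}, where we may take $\theta<\frac1p$. This proves the first assertion.

For $(p,q)=(b,2b)$, condition \eqref{U} reads $(d\alpha+4)(b-1)\leq4\alpha b$, which is the stated bound on $b$. If it holds, Theorem \ref{t2} gives uniqueness in $X_T$. If it fails, Theorem \ref{t2} gives two solutions in $L^b(0,T;L^{2b}(\Omega))$ with the same data in $L^2(\Omega)^2$. For these solutions $f_b(u)\in L^1(0,T;L^2(\Omega))$. By \eqref{duh} and \eqref{ML} they lie in $\mathcal C([0,T];L^2(\Omega))$, hence in $X_T$. \qed

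\end{document}
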